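# Abelian subalgebras in $\mathbb Z_m$-graded Lie algebras and Jordan subdiagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=\bigoplus\mathfrak g_j$ be a simple Lie algebra graded by an automorphism of arbitrary finite order $m$, and let $\mathfrak b_0$ be a Borel subalgebra of $\mathfrak g_0$. We describe the abelian $\mathfrak b_0$-stable subalgebras of $\mathfrak g_1$ and count them by dimension.

## §1 Introduction

This paper answers the following question. *Let $\sigma$ be an automorphism of order $m$ of a complex simple Lie algebra $\mathfrak g$, let $\mathfrak g_j$ be its $e^{2\pi ij/m}$-eigenspace, and let $\mathfrak b_0$ be a Borel subalgebra of $\mathfrak g_0$. What are the abelian $\mathfrak b_0$-stable subalgebras of $\mathfrak g_1$, and how many are there in each dimension?* Thus we compute the polynomial
$$Z_\sigma(q)=\sum_{\mathfrak a}q^{\dim\mathfrak a},$$
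where $\mathfrak a$ runs over these subalgebras.

For $m\le2$ its coefficients count the irreducible summands of the extremal eigenspaces of the Casimir element in $\Lambda\mathfrak g_1$ [7], [12]. For every $m$, Borel's fixed point theorem shows that its degree is the largest dimension of an abelian subspace of $\mathfrak g_1$. The question includes $\mathbb Z$-gradings, by reduction modulo a large $m$. In that case the subalgebras correspond to the Schubert varieties which are variations of Hodge structure [17].

For $m=1$, Peterson found that $Z_\sigma(1)=2^{\operatorname{rank}\mathfrak g}$ (see [8], [2]), and the dimensions are studied in [19], [10]. For $m=2$ the counting problem was raised by Panyushev [13]. Cellini, Möseneder Frajria and Papi [3] solved it by computing $Z_\sigma(1)$ as the volume of a polytope. With Pasquali they later found the maximal subalgebras and their dimensions [4]. For $\mathbb Z$-gradings defined by one simple root, dimensions of abelian subspaces are studied in [14]. We know of no enumeration for automorphisms of order $m\ge3$, and of no formula for the dimension distribution for general involutions.

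As in [3], we begin by encoding the subalgebras by elements of an affine Weyl group. These are Peterson's $\lambda$-minuscule elements for the dual root system, whose heaps were classified by Proctor [15] and Stembridge [18]. We do not use their classification, but the elementary Lemmas 3.2, 3.3 and 5.1 are versions of their results. Motegi [11] counted the strong minuscule elements of finite Weyl groups; his numbers are the values at $q=1$, in finite type, of the polynomials $F_K$ below.

Our main new tool replaces the volume computation. We show that each subalgebra can be cut into a sequence of simple Jordan algebras, which are read off from the Dynkin diagram. For Grassmannians one such cut removes the Durfee square of a partition. For abelian nilradicals it is the familiar double coset decomposition (cf. [16]).

To state the results, recall that $\sigma$ is determined by an affine diagram $\Gamma$ with nonnegative integer labels $s=(s_i)$. We attach a polynomial $Z(\Gamma,s)$ to every labelled diagram, in such a way that $Z_\sigma=Z(\Gamma,s)$. It equals $1$ if no label is $1$. If $s_p=1$, then (Theorem 4.2)
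$$Z(\Gamma,s)=Z(\Gamma\setminus p,\,s)+\sum_Lq^{d_L}\,Z(\Gamma\setminus p,\,s^L).\tag{1.1}$$
Here $L$ runs over the subdiagrams through $p$ such that $s$ vanishes on $L\setminus p$ and $(L,p)$ is Hermitian symmetric of tube type. The number $d_L$ is the dimension of the corresponding Jordan algebra, and $s^L$ is an explicit new labelling. The proof is bijective and case-free, and it holds for every symmetrizable Kac–Moody diagram.

We also obtain (Theorem 5.5)
$$Z_\sigma(q)=\sum_J\ \prod_{K\text{ component of }J}F_K(q),\tag{1.2}$$
where $J$ runs over certain rooted forests in $\Gamma$. We compute every $F_K$ in terms of Gaussian polynomials and products $\prod(1+q^i)$.

For classical $\mathfrak g$ and $m\ge3$, triality apart, $Z_\sigma(1)$ is a single coefficient of an explicit rational function (Theorem 6.1). For instance, let $\sigma$ be conjugation on $\mathfrak{sl}_N$ by a matrix having the eigenvalue $e^{2\pi ij/m}$ with multiplicity $n_j$. Then
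$$Z_\sigma(1)=\Big[\prod_jx_j^{n_j}\Big]\ \prod_{j\in\mathbb Z_m}\frac{1-x_j}{1-x_j-x_{j+1}}.\tag{1.3}$$
For exceptional $\mathfrak g$ the answer is the finite sum (1.2); we do not claim a single quotient of Weyl group orders as in [3].

Section 2 collects known facts, and Section 3 translates the problem into one about words. In Section 4 we prove (1.1), and in Section 5 we compute the $F_K$. Section 6 treats the classical types and ends with a table for the exceptional ones.

## §2 Preliminaries

**2.1.** Let $(a_{ij})_{i,j\in\Gamma}$ be a symmetrizable generalized Cartan matrix, with $a_{ij}=\alpha_j(\alpha_i^\vee)$. We identify $\Gamma$ with its Dynkin diagram, and subsets of $\Gamma$ with induced subdiagrams. At a double bond with $\alpha_i$ short we have $a_{ij}=-2$ and $a_{ji}=-1$.

Let $W$ be the Weyl group, $\tau_i$ the simple reflections and $W_J$ the parabolic subgroups. If $W_J$ is finite, $w_0^J$ is its longest element. The real Cartan subalgebra carries a $W$-invariant symmetric form with $(\alpha_i^\vee,x)=\kappa_i\alpha_i(x)$, where $\kappa_i>0$. Put $N(w)=\{\beta>0\mid w^{-1}\beta<0\}$. We use three standard facts.

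1. Each $w$ factors uniquely as $w'w''$ with $w''\in W_J$ and $w'\alpha_j>0$ for all $j\in J$. The lengths add, and $N(w)=N(w')\sqcup w'N(w'')$.
2. The stabilizer of a dominant element is generated by the simple reflections fixing it [6, Proposition 3.12].
3. Let $L$ be connected and let $\gamma=\sum_{i\in L}\nu_i\alpha_i^\vee$ with $\nu_i\ge0$. If the numbers $\alpha_j(\gamma)$, $j\in L$, are nonnegative and not all zero, then $L$ is of finite type [6, Theorem 4.3].

**2.2.** The following is contained in [6, Theorems 8.5–8.7].

**Theorem A.** *Let $\mathfrak g$ be of type $X_N$ and let $\sigma$ have order $m$. There are an affine diagram $\Gamma=X_N^{(k)}$, with marks $a_i$, and coprime integers $s_i\ge0$ with $m=k\sum a_is_i$, having the following property. The Kac–Moody algebra $\widehat{\mathfrak g}$ of $\Gamma$, graded by $\deg e_i=-\deg f_i=s_i$, is isomorphic as a graded algebra to*
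$$\bigoplus_{j\in\mathbb Z}(t^j\otimes\mathfrak g_{j\bmod m})\oplus\mathbb Cc\oplus\mathbb Cd.$$
*Its Cartan subalgebra corresponds to the sum of $\mathbb Cc\oplus\mathbb Cd$ and a Cartan subalgebra of $\mathfrak g_0$.*

Composing with the Chevalley involution, we identify $\mathfrak g_1$ with $\widehat{\mathfrak g}_{-1}$. This preserves commutation. The Borel subalgebras of $\mathfrak g_0$ are conjugate under a group preserving the grading, so we may assume that $\mathfrak b_0$ is defined by the positive roots of degree $0$.

**2.3.** Let $\mathfrak u^-=\bigoplus_{j<0}\widehat{\mathfrak g}_j$, and let $\widehat\rho(\alpha_i^\vee)=1$ for all $i$. We need the theorem of Garland and Lepowsky [5]; see [9, §3.2].

**Theorem B.** *The $\widehat{\mathfrak g}_0$-module $H_l(\mathfrak u^-)$ is the direct sum of the irreducible modules with highest weights $w\widehat\rho-\widehat\rho$, where $\ell(w)=l$ and $N(w)$ contains no root of degree $0$. For such $w$, the weight space of $\Lambda\mathfrak u^-$ of weight $w\widehat\rho-\widehat\rho$ is spanned by $\bigwedge_{\beta\in N(w)}e_{-\beta}$.*

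## §3 The set $M(\Gamma,s)$

Let $\Gamma$ be as in 2.1, with nonnegative integer labels $s$. Fix $\xi$ with $\alpha_i(\xi)=s_i$ for all $i$, and put
$$M(\Gamma,s)=\{w\in W\mid\beta(\xi)=1\text{ for all }\beta\in N(w)\},\qquad Z(\Gamma,s)=\sum_{w\in M(\Gamma,s)}q^{\ell(w)}.$$
We write $\delta_p$ for the labelling which is $1$ at $p$ and $0$ elsewhere.

The next result is [3, Theorem 3.1] when $m=2$, and the argument given there works for all $m$.

**Proposition 3.1.** *In the setting of 2.2, the map $w\mapsto\bigoplus_{\beta\in N(w)}\widehat{\mathfrak g}_{-\beta}$ is a bijection from $M(\Gamma,s)$ onto the set of abelian $\mathfrak b_0$-stable subalgebras of $\mathfrak g_1$. Hence $Z_\sigma=Z(\Gamma,s)$.*

*Proof.* Let $w\in M(\Gamma,s)$ and $\beta,\beta'\in N(w)$. If $\beta+\beta'$ were a root, it would lie in $N(w)$ and have degree $2$. So the subspace is abelian. Suppose that $\alpha>0$ has degree $0$ and that $\beta-\alpha$ is a root. Then $\beta-\alpha$ is positive, and it lies in $N(w)$ because $w^{-1}\alpha>0$. So the subspace is $\mathfrak b_0$-stable. The map is injective because $N(w)$ determines $w$.

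Conversely, let $\mathfrak a$ be abelian and $\mathfrak b_0$-stable, of dimension $l$. The wedge $v$ of a basis of $\mathfrak a$ is a cycle of degree $-l$. It is not a boundary, since $\Lambda^{l+1}\mathfrak u^-$ vanishes in degree $-l$. Its class is therefore a highest weight vector. By Theorem B, $v$ is proportional to $\bigwedge_{\beta\in N(w)}e_{-\beta}$ for some $w$. Thus these root vectors span $\mathfrak a$, and $w\in M(\Gamma,s)$. ∎

Call a word in the alphabet $\Gamma$ *admissible* if every letter $i$ occurring in it satisfies the following conditions, where letters are counted with multiplicity.

- **(W1)** $s_i+\sum|a_{ji}|=1$, the sum being over the letters $j$ before the first occurrence of $i$.
- **(W2)** $\sum|a_{ji}|=2$, the sum being over the letters $j$ strictly between any two consecutive occurrences of $i$.

**Lemma 3.2.** *The admissible words are exactly the reduced words of the elements of $M(\Gamma,s)$. If $i$ occurs $\nu_i$ times in such a word for $w$, then $w^{-1}\xi=\xi-\sum\nu_i\alpha_i^\vee$. The vector $\nu(w)=(\nu_i)$ depends only on $w$, and it determines $w$.*

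*Proof.* For a word $i_1\dots i_l$ put $\beta_j=\tau_{i_1}\cdots\tau_{i_{j-1}}\alpha_{i_j}$ and $\xi_j=\tau_{i_j}\cdots\tau_{i_1}\xi$. Then $\beta_j(\xi)=\alpha_{i_j}(\xi_{j-1})$. When this number is $1$, we have $\xi_j=\xi_{j-1}-\alpha_{i_j}^\vee$ and $\alpha_{i_j}(\xi_j)=-1$. By induction, (W1) and (W2) say precisely that $\beta_j(\xi)=1$ for all $j$. In that case all $\beta_j$ are positive, so the word is reduced and $N(w)=\{\beta_1,\dots,\beta_l\}$.

Finally, $w^{-1}\xi$ determines the coset $\operatorname{Stab}(\xi)w$. By 2.1(2), $w$ is its shortest element, because $N(w)$ contains no $\alpha_i$ with $s_i=0$. ∎

The *support* of $w$ is the set of $i$ with $\nu_i(w)>0$. A rooted tree $K\subseteq\Gamma$ is *descending* if $a_{ij}=-1$ whenever $j$ is a child of $i$. We call $J\subseteq\Gamma$ an *$s$-forest* if each component $K$ of $J$ is a descending tree with a root $p$ such that $s|_K=\delta_p$. For a descending tree $K$ with root $p$, define
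$$F_K(q)=\sum q^{\ell(w)}\qquad(w\in M(K,\delta_p)\text{ with support }K).$$

**Lemma 3.3.** *The support of any $w\in M(\Gamma,s)$ is an $s$-forest. In an admissible word, each child of $i$ first occurs after the first $i$, and before the second $i$ if there is one. The elements whose support is a given $s$-forest $J$ have generating function $\prod_KF_K$, where $K$ runs over the components of $J$.*

*Proof.* Let $K$ be a component of the support and let $i\in K$. By (W1) there are two possibilities. Either $s_i=1$ and no neighbour precedes the first $i$. Or $s_i=0$, exactly one of the preceding letters is a neighbour $j$ of $i$, and $a_{ji}=-1$.

Assign each edge of $K$ to the endpoint whose first occurrence is later. This is a bijection between the edges and the nodes with label $0$. Now $K$ has at least $|K|-1$ edges, and its earliest letter $p$ has label $1$. Hence $K$ is a tree and $s|_K=\delta_p$. Repeatedly passing to the earlier neighbour leads to $p$, so the node $j$ above is the parent of $i$. This proves the first two statements.

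The last statement holds because letters from different components commute and do not interact in (W1) or (W2). ∎

## §4 Jordan subdiagrams

Let $L$ be connected and of finite type, and let $p\in L$. We call $(L,p)$ a *Jordan pair* if $\alpha_p$ has coefficient $1$ in the highest root of $L$ and $w_0^L\alpha_p=-\alpha_p$. These are the Hermitian symmetric pairs of tube type, whose abelian nilradicals are the simple Jordan algebras.

Let $\Phi_L$ be the set of positive roots of $L$ involving $\alpha_p$, and put $d_L=|\Phi_L|$. The element $w_L=w_0^{L\setminus p}w_0^L$ satisfies $N(w_L)=\Phi_L$. Let $\gamma_L$ be the linear combination of the $\alpha_i^\vee$, $i\in L$, such that $\alpha_j(\gamma_L)=2\delta_{jp}$ for $j\in L$. In the numbering of [1], and up to diagram automorphisms, the Jordan pairs are as follows.

| $L$ | $p$ | coefficients of $\gamma_L$ | $d_L$ |
|---|---|---|---|
| $A_{2r-1}$, $r\ge1$ | $r$ | $1,2,\dots,r,\dots,2,1$ | $r^2$ |
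| $B_n$, $n\ge3$ | $1$ | $2,\dots,2,1$ | $2n-1$ |
| $C_r$, $r\ge2$ | $r$ | $1,2,\dots,r$ | $r(r+1)/2$ |
| $D_n$, $n\ge4$ | $1$ | $2,\dots,2,1,1$ | $2n-2$ |
| $D_{2r}$, $r\ge3$ | $2r$ | $1,2,\dots,2r-2,r-1,r$ | $r(2r-1)$ |
| $E_7$ | $7$ | $2,3,4,6,5,4,3$ | $27$ |

Fix $p\in\Gamma$ with $s_p=1$. Let $\mathcal J$ be the set of subdiagrams $L\ni p$ such that $(L,p)$ is a Jordan pair and $s|_L=\delta_p$. For $L\in\mathcal J$ define labels on $\Gamma\setminus p$ by
$$s^L_j=s_j-\alpha_j(\gamma_L).$$
These vanish on $L\setminus p$. For $j\notin L$ they equal $s_j+\sum_{i\in L}\gamma_{L,i}|a_{ij}|$, where the $\gamma_{L,i}$ are the coefficients in the table.

**Lemma 4.1.** *The elements $w\ne1$ of $M(\Gamma,s)$ such that $w\alpha_j>0$ for all $j\ne p$ are exactly the $w_L$ with $L\in\mathcal J$. Moreover $w_L^{-1}\xi=\xi-\gamma_L$.*

*Proof.* Let $w$ be such an element, let $L$ be its support, and put $x=w^{-1}\xi$. Since $w\ne1$, we have $w\alpha_p<0$. Hence $p\in L$ and $-w\alpha_p\in N(w)$, so that $\alpha_p(x)=-1$. For $j\ne p$ we have $\alpha_j(x)=(w\alpha_j)(\xi)\ge0$.

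By Lemma 3.2 and the invariance of the form,
$$0=(\xi-x,\xi+x)=\sum_{i\in L}\nu_i\kappa_i\big(\alpha_i(\xi)+\alpha_i(x)\big).$$
The term with $i=p$ vanishes and the others are nonnegative. Therefore $\alpha_i(\xi)=\alpha_i(x)=0$ for all $i\in L\setminus p$. By Lemma 3.3, $L$ is connected. Since $\alpha_j(\xi-x)=2\delta_{jp}$ on $L$, it is of finite type by 2.1(3).

Let $\beta$ be a positive root of $L$ in which $\alpha_p$ has coefficient $c\ge1$. Then $(w\beta)(\xi)=\beta(x)=-c$. Thus $-w\beta\in N(w)$, which forces $c=1$. This also shows that $\ell(w)\ge|\Phi_L|$. As $N(w)\subseteq\Phi_L$, we get $w=w_L$.

On the roots of $L$, the element $\xi$ acts as the fundamental coweight $\omega_p^\vee$. Hence $x$ acts as $w_0^L\omega_p^\vee$. We have seen that $x$ acts as $-\omega_p^\vee$, so $w_0^L\alpha_p=-\alpha_p$. Therefore $L\in\mathcal J$ and $\xi-x=\gamma_L$.

Conversely, let $L\in\mathcal J$. Then $w_L\in M(\Gamma,s)$, because $N(w_L)=\Phi_L$. For $j\in L\setminus p$, the root $w_0^L\alpha_j$ is a negative root of $L\setminus p$, so $w_L\alpha_j>0$. For $j\notin L$ this inequality is automatic. ∎

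**Theorem 4.2.** *Let $\Gamma$ be any symmetrizable diagram and let $s_p=1$. Then*
$$M(\Gamma,s)=M(\Gamma\setminus p,s)\ \sqcup\ \bigsqcup_{L\in\mathcal J}w_L\,M(\Gamma\setminus p,s^L),$$
*and $N(w_Lw'')=\Phi_L\sqcup w_LN(w'')$ for $w''\in M(\Gamma\setminus p,s^L)$. In particular (1.1) holds.*

*Proof.* Factor $w=w'w''$ as in 2.1(1), with $J=\Gamma\setminus p$. Then $w\in M(\Gamma,s)$ if and only if $w'\in M(\Gamma,s)$ and $\beta(w'^{-1}\xi)=1$ for all $\beta\in N(w'')$. By Lemma 4.1, the first condition means that $w'=1$ or $w'=w_L$ with $L\in\mathcal J$. The second then means that $w''$ lies in $M(\Gamma\setminus p,s)$ or in $M(\Gamma\setminus p,s^L)$, respectively. ∎

If no label is $1$, then $M(\Gamma,s)=\{1\}$ by (W1). So the procedure stops after at most $|\Gamma|$ steps. With Proposition 3.1, it lists each abelian $\mathfrak b_0$-stable subalgebra exactly once. The roots of the subalgebra come as a disjoint union of $W$-translates of sets $-\Phi_L$.

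**Examples.** Write $[a]=1+q+\dots+q^{a-1}$, and let $\binom ab_q$ be the Gaussian polynomial. The type $A$ factors below are evaluated by Lemma 3.3 and 5.1(A).

(i) Let $\mathfrak g=E_8$, $m=3$ and $\mathfrak g_0=\mathfrak{sl}_9$. Then $\Gamma\setminus p$ is a path $1,\dots,8$, and $p$ is joined to $3$. The members of $\mathcal J$ have types $A_1,D_4,D_6,D_8$. The new labellings are $\delta_3$, $\delta_1+\delta_5$, $2\delta_1+\delta_7$ and $3\delta_1$. Hence
$$Z_\sigma=1+q\binom93_q+q^6\sum_{b=0}^4q^b\binom{8-b}4_q+q^{15}\binom82_q+q^{28},\qquad Z_\sigma(1)=240.$$

(ii) Let $\mathfrak g=E_7$, $m=2$ and $\mathfrak g_0=\mathfrak{sl}_8$. The types are $A_1,D_4,D_6,D_6$, and
$$Z_\sigma=1+q\binom84_q+q^6\sum_{a+b\le4}q^{a+b}[a+1][b+1]+2q^{15}.$$
This refines the number $143$ found in [3].

## §5 The polynomials $F_K$

Put $\pi_j=\prod_{i=1}^j(1+q^i)$. We shall use the identity
$$\sum_{j=0}^{l}q^j\binom{a+j}j_q=\binom{a+l+1}l_q.\tag{5.1}$$

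**5.1.** In the following three cases $M(K,\delta_p)$ is the full set of minimal coset representatives, and its description is classical (see [15], [18]). The length is the number of boxes, and the $\nu_i$ count the boxes on successive diagonals.

- **(A)** $K$ is a simply laced path, with $a$ nodes on one side of $p$ and $b$ on the other. The elements are the Young diagrams in an $(a+1)\times(b+1)$ rectangle, and $p$ corresponds to the main diagonal. Thus $F_K=q^{a+b+1}\binom{a+b}a_q$.
- **(C)** $K=C_n$ and $p$ is the long node. The elements are the shifted diagrams of strict partitions with parts at most $n$, and $p$ corresponds to the main diagonal.
- **(D)** $K=D_{n+1}$ and $p$ is a spin node. The elements are as in (C), but the boxes of the main diagonal belong alternately to $p$ and to the other spin node.

**5.2.** From now on $K$ is a descending tree with root $p$. Let $K_j$ be the subtree formed by $j$ and its descendants, rooted at $j$. Put $\mu(i)=\sum|a_{ji}|$, the sum being over the children $j$ of $i$.

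The *stem* of $K$ is the path $v_0=p,v_1,\dots,v_t$ in which $\mu(v_i)=1$ for $i<t$, the node $v_{i+1}$ is the child of $v_i$, and $\mu(v_t)\ne1$. For $0\le i\le t$ put
$$\varphi_i(K)=\prod_{j\text{ child of }v_i}F_{K_j}.$$
In the next two lemmas, the elements and words considered on a tree have full support.

**Lemma 5.1.** *Let $T\ni p$ be a subtree of $K$, and let $\partial T$ be the set of nodes of $T$ having a child outside $T$. Restriction of $\nu$ gives a bijection between:*

- *the elements for $K$ with $\nu_i=1$ on $\partial T$;*
- *the tuples consisting of an element for $T$ with $\nu_i=1$ on $\partial T$, and an element for $K_j$ for each $j\notin T$ whose parent lies in $T$.*

*Proof.* Take an admissible word for $K$ with $\nu_i=1$ on $\partial T$. Erasing the letters outside $T$ preserves (W1) and (W2), since a letter of $\partial T$ occurs only once and precedes its children. Erasing the letters outside $K_j$ also gives an admissible word, because the single occurrence of the parent of $j$ plays the role of the label $1$.

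Conversely, a word for $T$ with $\nu_i=1$ on $\partial T$, followed by words for the $K_j$, is admissible. The two constructions are inverse to each other by Lemma 3.2. ∎

**Lemma 5.2.** *Let $j$ be a child of $i$. Suppose that $i$ occurs at least twice in an admissible word, with exactly one $j$ between its first two occurrences. Then the stem $v_0=j,v_1,\dots$ of $K_j$ contains a node $v_l$ such that $v_0,\dots,v_{l-1}$ occur at least twice, and $v_l$ either occurs once or has no children.*

*Proof.* If $j$ occurs once, take $l=0$. Otherwise the second $i$ lies between the first two occurrences of $j$. By Lemma 3.3, so does an occurrence of each child of $j$. Hence (W2) gives $\mu(j)\le1$. If $\mu(j)=0$, take $l=0$. If $\mu(j)=1$, then $v_1$ occurs exactly once in that interval, and we repeat the argument with $(j,v_1)$ in place of $(i,j)$. ∎

**Proposition 5.3.** *In the formulas below, the summation indices run along the stems of $K'$ and $K''$.*

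(a) *If the last node of the stem of $K$ has $\mu\ne2$, then $F_K=q\,\varphi_0(K)$.*

(b) *If $p$ has exactly two children, joined to it by simple bonds and with subtrees $K'$, $K''$, then*
$$F_K=qF_{K'}F_{K''}+\sum_{i,j}q^{2i+2j+4}\binom{i+j}i_q\varphi_i(K')\varphi_j(K'').$$

(c) *If $p$ has a single child, joined to it by a double bond and with subtree $K'$, then*
$$F_K=qF_{K'}+\sum_jq^{2j+3}\pi_j\,\varphi_j(K').$$

(d) *If $K$ arises from a rooted tree $K'$ by joining two new nodes $p,p'$ to its root with simple bonds, then*
$$F_K=\sum_jq^{2j+3}\pi_j\,\varphi_j(K').$$

*Proof.* By Lemma 5.1 with $T=\{p\}$, the elements with $\nu_p=1$ always contribute $q\varphi_0(K)$.

(a) Suppose $\nu_p\ge2$. Consider a node $v$ of the stem which occurs at least twice, with no parent between its first two occurrences; the root is such a node. By (W2) and Lemma 3.3, $\mu(v)$ is $1$ or $2$. If it is $1$, the child of $v$ occurs twice in that interval and has the same property. Proceeding along the stem, we find that its last node has $\mu=2$, a contradiction.

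(b) If $\nu_p\ge2$, each child occurs exactly once between the first two occurrences of $p$. Lemma 5.2 gives nodes with indices $i$ and $j$ on the two stems. Apply Lemma 5.1 to the path $T$ joining them.

By (A) we get a Young diagram in an $(i+2)\times(j+2)$ rectangle. Its two extreme diagonals have one box each, and all the others have at least two. In particular the ends of $T$ occur once, so $i$ and $j$ are uniquely determined. The condition says that the first two rows and the first two columns are full. Such diagrams have generating function $q^{2i+2j+4}\binom{i+j}i_q$.

(c) If $\nu_p\ge2$, the child occurs exactly once between the first two occurrences of $p$. Lemma 5.2 gives a node $v_j$ on the stem of $K'$, and $T=\{p,v_0,\dots,v_j\}$ has type $C_{j+2}$. By (C), the last diagonal has one box. The other diagonals have at least two exactly when the first two parts are $j+2$ and $j+1$. These partitions have generating function $q^{2j+3}\pi_j$, and Lemma 5.1 gives the formula.

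(d) Let $v_0$ be the root of $K'$. If it occurs once, then so do $p$ and $p'$, and Lemma 5.1 gives the term $j=0$.

Suppose that it occurs at least twice. Then $K'\ne\{v_0\}$, by (A). Since $p'$ is a child of $v_0$, (W2) shows that $v_0$ has a single child $v_1$ in $K'$. This child is simply bonded and occurs exactly once between the first two occurrences of $v_0$. Lemma 5.2 now gives $T=\{p,p',v_0,\dots,v_j\}$ of type $D_{j+3}$, with $j\ge1$. We conclude as in (c), using (D). ∎

**5.3.** Two families of trees remain. Both have a stem $v_0=p,\dots,v_t$.

- Let $E(t;b,c)$ be $F_K$ when two simply laced arms $y_1,\dots,y_b$ and $z_1,\dots,z_c$ are joined to $v_t$ by simple bonds. It is symmetric in $b$ and $c$.
- Let $B(t;b)$ be $F_K$ when one simply laced arm $y_1,\dots,y_b$ is joined to $v_t$ by a double bond, with $y_1$ short.

Put $E(-1;b,c)=q^{b+c}$ and $B(-1;b)=q^b$. By 5.1,
$$E(0;b,c)=q^{b+c+1}\binom{b+c}b_q,\qquad E(1;1,c)=q^{c+2}(\pi_{c+1}-1),\qquad B(0;b)=q^{b+1}\pi_b.$$

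A subscript $u$ means that a further simply laced path with $u$ nodes is attached at $p$; the subscript $0$ changes nothing. For $u\ge1$ and $X=E$ or $B$, parts (a) and (b) of Proposition 5.3, together with (5.1), give
$$X_u(t)=\sum_{i=0}^tq^{u+2i+1}\binom{u+i-1}i_qX(t-1-i).\tag{5.2}$$

**Proposition 5.4.** *For $t\ge1$,*
$$B(t;b)=qB(t-1;b)+q^{2t+b+2}[b],\qquad E(t;b,c)=qE(t-1;b,c)+q^{2t+4}R.$$
*Here $R=1$ if $b=c=1$. If $b,c\ge2$, then*
$$R=q^{b+c-2}\left(\binom{t+b}{t+1}_q+\binom{t+c}{t+1}_q-1+q^2[b-1][c-1]\right).$$
*If $b=1$ and $c,t\ge2$, then*
$$R=q^{c-1}\binom{t+c}{t+1}_q+q^{c+2}\binom{c+1}3_q+\sum_{l=1}^{t-1}E_{c-2}(2;1,l)+\delta_{t3}\delta_{c2}\,q^{17}.$$

*Proof.* We apply Theorem 4.2. An element with support $K$ has the form $w_Lw''$, where the support $J$ of $w''$ is an $s^L$-forest in $K\setminus p$ containing $K\setminus L$. The choice $L=\{p\}$ gives the first summand in each recursion. A node with label at least $2$ lies in no forest. Hence $L$ must contain every neighbour of each node whose coefficient in $\gamma_L$ is at least $2$.

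For $c\ge2$ put $P_c(j)=q^{c-1+j}\binom{c-2+j}j_q$. By (A), this is the polynomial of a path rooted at $z_2$ which consists of $z_2,\dots,z_c$ and $j$ nodes on the other side. By (5.1),
$$\sum_{j=0}^{t+1}P_c(j)=q^{c-1}\binom{t+c}{t+1}_q.$$

*The family $B$.* The only other Jordan subdiagram is the stem together with $y_1$. It has type $B_{t+2}$ and $d_L=2t+3$. If $b=1$, then $J$ is empty. Otherwise $s^L=\delta_{y_2}$. Since $J$ is descending, it consists of $y_2,\dots,y_b$ and possibly $y_1$. This gives $P_b(0)+P_b(1)=q^{b-1}[b]$.

*The family $E$.* The stem together with $y_1$ and $z_1$ is a Jordan subdiagram of type $D_{t+3}$, with $d_L=2t+4$. The new labels are $1$ at $y_2$ and $z_2$, when these nodes exist, and $0$ elsewhere.

The only further candidates are $D_{2r}$ with $r\ge3$, when $t=1$, and $E_7$, when $t=3$. In the cases listed in the statement, the condition on neighbours excludes all of them except $L=K=E_7$. This accounts for the term $q^{17}$. It remains to sum over $J$ when $L=D_{t+3}$. If $b=c=1$, then $J$ is empty.

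Let $b,c\ge2$. The forests avoiding $v_t$ contribute $(P_b(0)+P_b(1))(P_c(0)+P_c(1))$. If $v_t$ lies in the component of $z_2$, then $y_1\notin J$, and that component extends inwards by $j$ nodes, where $2\le j\le t+1$. This contributes $P_b(0)P_c(j)$. The case of $y_2$ is symmetric, and the total is the stated $R$.

Let $b=1$ and $c,t\ge2$. Now $J$ is a single tree rooted at $z_2$. If it avoids $y_1$, it contributes $P_c(j)$ with $0\le j\le t+1$. If it contains $y_1$ but not $v_{t-1}$, it contributes $P_c(3)$. If it contains $y_1$ and exactly $l\ge1$ of the nodes $v_{t-1},\dots,v_1$, it contributes $E_{c-2}(2;1,l)$. ∎

**Theorem 5.5.** *Let $\sigma$ be any automorphism of finite order of $\mathfrak g$, with labelled diagram $(\Gamma,s)$. Then*
$$Z_\sigma(q)=\sum_{J\ s\text{-forest}}\ \prod_{K\text{ component of }J}F_K(q).$$
*Every $F_K$ which occurs is determined by Propositions 5.3 and 5.4 and the formulas in 5.3.*

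*Proof.* The formula follows from Proposition 3.1 and Lemma 3.3. Each rule expresses $F_K$ through smaller trees, so it suffices to show that some rule applies to every descending tree $K$ in an affine diagram.

Let $v_t$ be the last node of the stem. If $\mu(v_t)\ne2$, use (a). If $\mu(v_t)=2$ and $t=0$, use (b) or (c). Assume now that $\mu(v_t)=2$ and $t\ge1$.

Suppose that $v_t$ has a single child. Then $v_t$ is the long node of a double bond and is not a leaf of $\Gamma$. In the affine diagrams [6, §4.8], the short side of such a bond is a simply laced path. So $K$ belongs to the family $B$.

Suppose that $v_t$ has two children. If $\Gamma$ is $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, then $K$ belongs to the family $E$. Otherwise $v_t$ is the centre of a fork, and two of its three neighbours in $K$ are leaves of $\Gamma$. If both children are leaves, then $F_K=E(t;1,1)$. If not, the parent and one child are leaves, and (d) applies. ∎

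## §6 The classical and the exceptional types

**6.1.** Let $\Gamma$ be one of $B_n^{(1)},C_n^{(1)},D_n^{(1)},A_{2n}^{(2)},A_{2n-1}^{(2)},D_{n+1}^{(2)}$. Modulo the imaginary roots we can write $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $1\le i<n$, and
$$\alpha_n\in\{\varepsilon_n,\ 2\varepsilon_n,\ \varepsilon_{n-1}+\varepsilon_n\},\qquad-\alpha_0\in\{\varepsilon_1,\ 2\varepsilon_1,\ \varepsilon_1+\varepsilon_2\}.$$
We call the corresponding end *short*, *long* or *forked*, respectively. The definitions below are given for the right end; those for the left end are symmetric. At a forked end we use a diagram automorphism to arrange that $s_{n-1}\le s_n$.

Cut the sequence $\varepsilon_1,\dots,\varepsilon_n$ into blocks at the nodes $1\le i<n$ with $s_i\ne0$. The last block is *orthogonal* if the end is not long and $s_n=0$, or if the end is forked and $s_{n-1}=s_n=1$. Blocks which are orthogonal for neither end are *linear*. Let $n_1,\dots,n_r$ be the sizes of the linear blocks, in order.

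If $r=0$, there are two possibilities. Either there is one block, the only nonzero label is a $1$ on an end node, and the opposite end is not long. Or there are two blocks, neither end is long, and the nonzero labels are a single $1$ or two $1$'s on the leaves of a fork. In both cases $m=k\sum a_is_i\le2$. Hence $r\ge1$ whenever $m\ge3$.

For $r\ge1$ define the *end factor* $e_{\rm right}(x)$, and likewise $e_{\rm left}(x)$, as follows.

| end | factor |
|---|---|
| orthogonal block of size $h$, cut off by a label $1$ | $2(1-x)^{-h}-1+x$ |
| short, $s_n=1$ | $1+x$ |
| long, $s_n=1$ | $(1-x)/(1-2x)$ |
| forked, $s_{n-1}=0$, $s_n=1$ | $(1-x)^2/(1-2x)$ |
| all other cases | $1$ |

In type $A^{(1)}$ we arrange the coordinates in a circle and cut at all nonzero labels. All blocks are then linear, indices are taken modulo $r$, and both end factors are $1$.

**Theorem 6.1.** *Suppose that $\Gamma$ is one of these diagrams and that $r\ge1$, as is always the case for $m\ge3$. Then $Z_\sigma(1)$ is the coefficient of $x_1^{n_1}\cdots x_r^{n_r}$ in*
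$$e_{\rm left}(x_1)\,e_{\rm right}(x_r)\prod_{i=1}^r\frac1{1-x_i}\ \prod_{i\in I}\frac{(1-x_i)(1-x_{i+1})}{1-x_i-x_{i+1}},$$
*where $I$ is the set of $i$ such that the linear blocks $i$ and $i+1$ are separated by a label $1$.*

*Proof.* We evaluate Theorem 5.5 at $q=1$. Say that a node *uses* the coordinates appearing in its root. Two nodes are adjacent exactly when they use a common coordinate, with the exception of the two leaves of a fork. These leaves can lie in different components of an $s$-forest only as singletons with label $1$. In that event we treat the pair as one component.

An $s$-forest is then a choice of at most one component at each cut and at each end, with disjoint sets of coordinates. A component uses an initial or a final segment of each neighbouring linear block. The segments in block $i$ must have total length at most $n_i$, and the factor $(1-x_i)^{-1}$ records the unused coordinates. It remains to count the choices at each place according to the lengths of the segments. Note that a long end node with label $0$ lies in no descending tree.

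At a label $1$ between linear blocks, (A) gives
$$1+\sum_{a,b\ge1}\binom{a+b-2}{a-1}x^ax'^{\,b}=\frac{(1-x)(1-x')}{1-x-x'}.$$

At a short end with label $1$, the only component is the node itself. At a long end with label $1$, (C) gives $2^{a-1}$ elements using $a\ge1$ coordinates. At a forked end with labels $0,1$, (D) gives $2^{a-2}$ elements using $a\ge2$ coordinates. These are the stated factors.

Finally, consider an orthogonal block of size $h$ cut off by a label $1$. Take the components using $a=u+1$ coordinates of the neighbouring linear block. The paths contained in the chain $\alpha_1,\dots,\alpha_{n-1}$ contribute
$$\sum_{j<h}\binom{u+j}j=\binom{u+h}{u+1}.$$
At $q=1$ we have $B(t;1)=E(t;1,1)=t+2$ for $t\ge-1$. Hence (5.2) gives
$$B_u(t;1)=E_u(t;1,1)=\binom{t+u+1}{u+1}+\delta_{u0}.$$
The components containing $\alpha_n$ therefore contribute:

- $B_u(h-1;1)$ at a short end;
- $\binom{u+h-1}u+E_u(h-2;1,1)$ at a forked end with $h\ge2$;
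- $1+\delta_{u0}$ at a forked end with $h=1$, the extra term being the pair of leaves.

Each of these equals $\binom{u+h}{u+1}+\delta_{u0}$. The total is $2\binom{a+h-1}a+\delta_{a1}$, which is the coefficient of $x^a$ in the stated factor. ∎

In type $A^{(1)}$ the labels are the differences between the exponents of cyclically consecutive eigenvalues. This gives (1.3), since an eigenvalue of multiplicity zero amounts to setting its variable equal to $0$. If the polynomials $F_K(q)$ are kept in place of their values at $1$, the same proof expresses $Z_\sigma(q)$ as a coefficient of a product.

For the Hermitian involutions of $C_n$ and $D_n$ with $\mathfrak g_0=\mathfrak{gl}_n$, the theorem gives the coefficients of $x^n$ in $(1-x)/(1-2x)^2$ and $(1-x)^3/(1-2x)^2$. These are $2^{n-1}(n+2)$ and $2^{n-3}(n+4)$, in agreement with [3].

**6.2.** For the remaining diagrams, Theorem 4.2 or Theorem 5.5 is evaluated as in the examples of §4. The table covers all cases in which $m\ge3$ and $\mathfrak g_0$ is semisimple. The last column is the largest dimension of an abelian subspace of $\mathfrak g_1$.

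| $\Gamma$ | $m$ | $\mathfrak g_0$ | $Z_\sigma(1)$ | $\deg Z_\sigma$ |
|---|---|---|---|---|
| $G_2^{(1)}$ | 3 | $A_2$ | 2 | 1 |
| $F_4^{(1)}$ | 3 | $A_2\times A_2$ | 14 | 6 |
| | 4 | $A_1\times A_3$ | 3 | 2 |
| $E_6^{(1)}$ | 3 | $A_2\times A_2\times A_2$ | 58 | 9 |
| $E_7^{(1)}$ | 3 | $A_2\times A_5$ | 118 | 15 |
| | 4 | $A_1\times A_3\times A_3$ | 98 | 16 |
| $E_8^{(1)}$ | 3 | $A_8$ | 240 | 28 |
| | 3 | $A_2\times E_6$ | 253 | 27 |
| | 4 | $A_1\times A_7$ | 184 | 28 |
| | 4 | $A_3\times D_5$ | 261 | 20 |
| | 5 | $A_4\times A_4$ | 211 | 20 |
| | 6 | $A_1\times A_2\times A_5$ | 120 | 18 |
| $E_6^{(2)}$ | 4 | $A_1\times B_3$ | 6 | 4 |
| | 4 | $A_1\times A_3$ | 20 | 10 |
| | 6 | $A_2\times A_2$ | 4 | 3 |
| $D_4^{(3)}$ | 3 | $G_2$ | 3 | 2 |
| | 3 | $A_2$ | 4 | 3 |
| | 6 | $A_1\times A_1$ | 3 | 2 |
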